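\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\capa}{cap}

\title{\bf Consensus in Switching Networks of Fractional-Order Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classical consensus protocol for agents with Caputo dynamics on a time-varying graph, when the agents keep their memory across all changes of the graph. Our main theorem states that uniform connectivity of a directed graph guarantees consensus for arbitrary, possibly different, orders in $(0,1]$ and arbitrary bounded delays. The disagreement is $O(t^{-\alpha})$, where $\alpha$ is the smallest order, and this rate is optimal if $\alpha<1$. For cut-balanced graphs and a common order, a capacity condition on the cuts is both necessary and sufficient for consensus. Examples show that the agreed value can oscillate forever, and that the main theorem fails for every order in $(1,2]$.
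\end{abstract}

\section{Introduction}
Agents that repeatedly move towards their neighbors tend to agree, even when the links between them come and go. A basic question of multi-agent control is how little communication is enough.

For {\it integer-order} agents the question is answered by two theorems. On a directed graph, consensus holds if the links accumulated over each time window of a fixed length contain a spanning tree \cite{Mo04,Mo05}; see also \cite{JLM}. If the interactions are reciprocal, or more generally cut-balanced, consensus holds exactly when every cut carries an infinite total weight \cite{Mo05,HT}. The proofs use the facts that the present state determines the future and that the convex hull of the states never grows.

For {\it fractional-order} agents, which model power-law memory such as that of viscoelastic media, both facts are false. An agent that loses its neighbors drifts back to its initial state, so that agreement obtained earlier is undone. When the graph is fixed, the Laplace transform avoids this difficulty. It gives consensus conditions for a common order \cite{CLRC} and for mixed orders with delays \cite{YGZC}. No such tool is available for a general time-varying graph.

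This paper establishes the fractional counterparts of both classical theorems. On directed graphs, uniform connectivity gives consensus at the rate $t^{-\alpha}$, where $\alpha$ is the smallest order. The result allows (i) a different order in $(0,1]$ for each agent, (ii) measurable weights, with no dwell time and no symmetry, and (iii) bounded time-varying delays of any size. Consensus even survives interruptions of length $o(t^\alpha)$, but not of length $O(t^\alpha)$. On cut-balanced graphs with a common order we obtain a necessary and sufficient condition, in which a Riesz capacity replaces the total weight of a cut.

The closest earlier work is that of Cao and Ren \cite{CR}, who considered the switching problem and stated sufficient conditions on the topology for a common order. A dwell-time condition for fractional double integrators appears in \cite{SLZ}. To our knowledge, the analyses in this line compose the Mittag-Leffler solutions of the individual graphs from one switching interval to the next. Such a composition does not in general solve the equation when the lower terminal of the derivative is fixed. The difference between keeping and resetting the memory is stressed in the recent paper \cite{Yin}, which proves a fixed-memory Halanay inequality. That inequality needs a scalar Lyapunov function that is strictly dissipated during the active periods, and rest periods of bounded length. A graph that is disconnected at every instant provides no such dissipation. The memory models of \cite{PW} have exponentially fading kernels on a fixed complete graph.

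Section \ref{sec:pre} fixes the notation, proves two lemmas on fractional integrals and states the problem. Section \ref{sec:dir} treats directed graphs and Section \ref{sec:cut} treats cut-balanced graphs. Section \ref{sec:ext} covers long interruptions, the value of the consensus, and general linear agents. Section \ref{sec:ex} contains the examples.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation and Terminology}
For $\beta>0$ let $\omega_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ if $t>0$, and $\omega_\beta(t)=0$ otherwise. Convolution on $[0,\infty)$ is denoted by $*$. The fractional integral is $I^\beta g=\omega_\beta*g$, and $I^\beta I^\gamma=I^{\beta+\gamma}$. For $0<\beta\le1$ we use the integral form of the Caputo derivative:
\[
D^\beta y=g \quad\text{means}\quad y=y(0)+I^\beta g,
\]
with $g$ measurable and locally bounded. The lower terminal is always $0$. If $y$ is continuously differentiable, then $D^\beta y=I^{1-\beta}\dot y$, where $I^0$ is the identity. The Mittag-Leffler functions are $E_{\beta,\gamma}(z)=\sum_{n\ge0}z^n/\Gamma(\beta n+\gamma)$ and $E_\beta=E_{\beta,1}$.

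\subsection{Communication Graphs}
The agents form the set $\mc V=\{1,\dots,N\}$, $N\ge2$. The weight $a_{kj}(t)\ge0$ measures the influence of agent $j$ on agent $k$. The weights are measurable, $a_{kk}=0$, and $\sum_{k,j}a_{kj}(t)\le\bar a$ for a constant $\bar a>0$. The Laplacian is given by $(L(t)x)_k=\sum_j a_{kj}(t)(x_k-x_j)$.

\begin{definition}
The graph is \emph{$\delta$-connected across an interval $J$} if the digraph with edges $\{(k,j):\int_J a_{kj}\ge\delta\}$ has a root, that is, a node that can be reached from every other node. It is \emph{uniformly connected} if there are $\delta,T>0$ such that it is $\delta$-connected across every interval of length $T$. The root may depend on the interval.
\end{definition}

A \emph{cut} is a nonempty proper subset $S$ of $\mc V$. Its weight is $a_S(t)=\sum_{k\in S,\,j\notin S}a_{kj}(t)$.

\begin{definition}[\cite{HT}]
The graph is \emph{cut-balanced} if there is $K\ge1$ such that $a_{S^c}(t)\le Ka_S(t)$ for every cut $S$ and every $t$.
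\end{definition}

Symmetric graphs are cut-balanced. So are \emph{balanced} graphs, for which $\sum_j a_{kj}=\sum_j a_{jk}$ for every $k$.

\subsection{Fractional integrals and relaxation}
For $\lambda>0$ and $0<\beta\le1$ put
\[
f_\beta(t)=\lambda t^{\beta-1}E_{\beta,\beta}(-\lambda t^\beta),\qquad e_\beta(t)=E_\beta(-\lambda t^\beta).
\]
We use the following standard facts \cite{GM}. The function $f_\beta$ is a positive decreasing probability density on $(0,\infty)$, and $e_\beta(t)=\int_t^\infty f_\beta$. For a constant $c$ and locally integrable $y,b$,
\begin{equation}\label{voc}
y+\lambda I^\beta y=c+\lambda I^\beta b\quad\Longleftrightarrow\quad y=c\,e_\beta+f_\beta*b .
\end{equation}
In particular, $D^\beta y=\lambda(b-y)$ if and only if $y=y(0)e_\beta+f_\beta*b$.

A fractional equation cannot be restarted at a later time. A nonnegative past can, however, be discarded at the price of an inequality. This observation is familiar from the regularity theory of time-fractional equations \cite{Za}.

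\begin{lemma}\label{le:restart}
If $D^\beta y=g$ and $y\ge0$ on $[0,t_0]$, then
\[
y(t)\ge\int_{t_0}^t f_\beta(t-s)\bigl(y(s)+g(s)/\lambda\bigr)\,ds,\qquad t\ge t_0 .
\]
\end{lemma}
\begin{proof}
For $\beta=1$ this follows from the variation of constants formula. Let $\beta<1$. Applying $I^{1-\beta}$ to $y=y(0)+I^\beta g$ gives
\[
\int_{t_0}^t\omega_{1-\beta}(t-s)y(s)\,ds=\int_0^t g+\Bigl[y(0)\omega_{2-\beta}(t)-\int_0^{t_0}\omega_{1-\beta}(t-s)y(s)\,ds\Bigr].
\]
The bracket is continuous and nondecreasing on $[t_0,\infty)$, and smooth for $t>t_0$. Its derivative $r$ is therefore nonnegative and locally integrable. The left side vanishes at $t_0$. Taking all integrals from $t_0$, we thus have $I^{1-\beta}y=I^1(g+r)$, and so $y=I^\beta(g+r)$ almost everywhere. Apply \eqref{voc} on $[t_0,\infty)$ with $c=0$ and $b=y+(g+r)/\lambda$, and drop $r$. Both sides of the resulting inequality are continuous, so it holds for every $t\ge t_0$.
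\end{proof}

The second lemma turns convergence in the mean into pointwise convergence. For $0<\alpha<1$ let $\mc B(\theta)=\int_0^\theta\omega_\alpha(1-s)\omega_{1-\alpha}(s)\,ds$. This function increases strictly from $\mc B(0)=0$ to $\mc B(1)=1$.

\begin{lemma}\label{le:taub}
Let $0<\alpha<1$, let $\mu\ge0$ be locally bounded, and assume that $I^\alpha\mu\le p$ for a constant $p$. Then
\begin{equation}\label{mass}
\int_0^t\mu\le\Gamma(\alpha)\,p\,t^{1-\alpha}.
\end{equation}
If moreover $t^{-1}\int_0^tI^\alpha\mu\to p$ as $t\to\infty$, then $I^\alpha\mu(t)\to p$ and
\begin{equation}\label{arcsine}
\int_0^{\theta t}\omega_\alpha(t-s)\mu(s)\,ds\to p\,\mc B(\theta),\qquad 0<\theta<1 .
\end{equation}
\end{lemma}
\begin{proof}
Inequality \eqref{mass} follows from $\omega_\alpha(t)\int_0^t\mu\le I^\alpha\mu(t)$. Under the additional assumption, the functions $s\mapsto I^\alpha\mu(ts)$ take values in $[0,p]$ and tend to $p$ in $L^1(0,1)$. Hence
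\[
t^{\alpha-1}\int_0^t\mu=\int_0^1\omega_{1-\alpha}(1-s)\,I^\alpha\mu(ts)\,ds\to p\,\omega_{2-\alpha}(1).
\]
It follows that the distribution functions of the measures $t^\alpha\mu(ts)\,ds$ converge pointwise to that of $p\,\omega_{1-\alpha}(s)\,ds$. Integrating the function $\omega_\alpha(1-s)$, which is continuous on $[0,\theta]$, gives \eqref{arcsine}. Letting $\theta\to1$ gives $\liminf I^\alpha\mu(t)\ge p$.
\end{proof}

\subsection{The Consensus Problem}
Agent $k$ has a state $x_k\in\RR$ and an order $\alpha_k\in(0,1]$. Vector states are treated componentwise. The closed-loop system is
\begin{equation}\label{sys}
D^{\alpha_k}x_k(t)=\sum_{j=1}^N a_{kj}(t)\bigl(x_j(t-\tau_{kj}(t))-x_k(t)\bigr),\qquad k\in\mc V .
\end{equation}
The delays $\tau_{kj}(t)\in[0,\bar\tau]$ are measurable, and continuous initial data are given on $[-\bar\tau,0]$. We write
\[
\alpha=\min_k\alpha_k,\qquad d(t)=\max_kx_k(t)-\min_kx_k(t).
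\]
The largest and smallest values of the initial data are $x^+$ and $x^-$, and $\Delta=x^+-x^-$.

In the norm $\sup_t e^{-\nu t}\max_k|x_k(t)|$ with $\nu\ge1$, the integral form of \eqref{sys} has Lipschitz constant at most $2\bar a\nu^{-\alpha}$. It is a contraction for large $\nu$, so there is a unique global solution.

\emph{Consensus Problem:} Determine the conditions on the graph under which $d(t)\to0$ for all initial data.

\section{Consensus of fractional-order systems on directed graphs}\label{sec:dir}
Since the convex hull of the states may expand, we enclose the states between two moving envelopes. When left alone, the envelopes relax like an isolated agent of order $\alpha$. Each period of connectivity allows one of them to be pushed inwards. In this section
\[
\lambda=1+\bar a,\qquad H=(N-1)(T+\bar\tau)+\bar\tau+2,\qquad \varepsilon=\min_kf_{\alpha_k}(H)/\lambda .
\]

\begin{lemma}\label{le:pos}
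Let $y_1,\dots,y_N$ be continuous on $[-\bar\tau,\infty)$ and nonnegative on $[-\bar\tau,r]$, where $r\ge0$. Assume that for almost every $t>r$
\begin{equation}\label{super}
D^{\alpha_k}y_k(t)\ge\sum_ja_{kj}(t)\bigl(y_j(t-\tau_{kj}(t))-y_k(t)\bigr),\qquad k\in\mc V .
\end{equation}
Then all $y_k$ are nonnegative at all times, and for $t\in[r,r+H]$
\begin{equation}\label{Y}
y_k(t)\ge Y_k(t):=\varepsilon\int_r^t\Bigl(y_k(s)+\sum_ja_{kj}(s)\,y_j(s-\tau_{kj}(s))\Bigr)ds .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{le:restart},
\[
y_k(t)\ge\int_r^t\frac{f_{\alpha_k}(t-s)}{\lambda}\Bigl[\Bigl(\lambda-\sum_ja_{kj}(s)\Bigr)y_k(s)+\sum_ja_{kj}(s)\,y_j(s-\tau_{kj}(s))\Bigr]ds .
\]
The coefficients in the bracket are nonnegative and sum to $\lambda$. Let $\eta$ be the maximum of the negative parts of all the $y_k$ on $[-\bar\tau,t]$. The inequality gives $\eta\le\eta\max_k(1-e_{\alpha_k}(t-r))$, so $\eta=0$. Then \eqref{Y} follows because $\lambda-\sum_ja_{kj}\ge1$ and $f_{\alpha_k}$ is decreasing.
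\end{proof}

The next lemma shows that one envelope serves all orders at once.

\begin{lemma}\label{le:orders}
Let $\mu\ge0$ be continuously differentiable, with $\mu(0)=0$ and $\mu=0$ after time $r-\bar\tau$. Then $I^\alpha\mu$ is nonincreasing after that time. If $x$ solves \eqref{sys}, both families
\[
y_k=x^+-I^\alpha\mu-x_k\qquad\text{and}\qquad y_k=x_k-x^--I^\alpha\mu
\]
satisfy \eqref{super} for $t>r$.
\end{lemma}
\begin{proof}
Let $\beta\in[\alpha,1]$ and $\gamma=1+\alpha-\beta\in(0,1]$. Then $D^\beta I^\alpha\mu=I^\gamma\dot\mu=\frac{d}{dt}I^\gamma\mu$. This is nonpositive after $r-\bar\tau$, because $\omega_\gamma$ is nonincreasing on $(0,\infty)$. The case $\beta=1$ is the first claim. For either family, the left side of \eqref{super} minus the right side equals
\[
-D^{\alpha_k}I^\alpha\mu(t)+\sum_ja_{kj}(t)\bigl(I^\alpha\mu(t-\tau_{kj}(t))-I^\alpha\mu(t)\bigr),
\]
and every term is nonnegative for $t>r$.
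\end{proof}

Let $\chi(s)=\sin^2(\pi s)$ on $[0,1]$ and $\chi=0$ elsewhere. Then $\int\chi=1/2$ and $0\le I^\alpha\chi\le1/\Gamma(1+\alpha)\le2$. Put
\[
\rho=\min(1,\varepsilon\delta),\qquad c=\tfrac12\varepsilon\rho^{N-1},\qquad\kappa_0=\tfrac12\min(1,c).
\]

\begin{lemma}\label{le:env}
Let $t_0\ge0$ and $t_{n+1}\ge t_n+H$. Assume that the graph is $\delta$-connected across every interval of length $T$ contained in one of the blocks $[t_n,t_n+H]$. Let $s_n=t_n+H-1-\bar\tau$, $\chi_n=\chi(\cdot-s_n)$ and $0<\kappa\le\kappa_0$. Define recursively
\begin{equation}\label{W}
W_n=\Delta-\kappa\sum_{i<n}w_i\,I^\alpha\chi_i,\qquad w_n=W_n(t_n).
\end{equation}
Then, for every $n$, we have $d\le W_n$ on $[0,\infty)$ and $W_n\le w_n+w_{n+1}$ on $[t_n,t_{n+1}]$. In particular $w_n\ge0$.
\end{lemma}
\begin{proof}
We assign each term $\kappa w_i\chi_i$, $i<n$, to one of two sums $\mu_n^+$ and $\mu_n^-$, in such a way that
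\begin{equation}\label{sandwich}
V_n:=x^-+I^\alpha\mu_n^-\ \le\ x_k\ \le\ U_n:=x^+-I^\alpha\mu_n^+\qquad\text{on }[-\bar\tau,\infty)
\end{equation}
for all $k$. Since $W_n=U_n-V_n$, this gives $d\le W_n$ and $w_n\ge0$. For $n=0$, \eqref{sandwich} follows from Lemma \ref{le:pos} with $r=0$.

Assume \eqref{sandwich} up to the index $n$, and put $y_k=U_n-x_k$ and $z_k=x_k-V_n$. The functions $\mu_n^\pm$ vanish after $t_n-\bar\tau$. By Lemma \ref{le:orders}, Lemma \ref{le:pos} applies to $y$ and to $z$ with $r=t_n$. It gives nondecreasing lower bounds $Y_k$ and $Z_k$ on the block $[t_n,t_n+H]$. Also, $y_k+z_k=W_n$ is nondecreasing after $t_n$, and so is at least $w_n$ there.

For $0\le i\le N-1$ let $r_i=t_n+1+i(T+\bar\tau)$, so that $r_{N-1}=s_n$. Define
\[
\mc P_i=\{k:Y_k(r_i)\ge\tfrac12\varepsilon\rho^iw_n\},\qquad
\mc Q_i=\{k:Z_k(r_i)\ge\tfrac12\varepsilon\rho^iw_n\}.
\]
These sets increase with $i$. They cover $\mc V$, because $Y_k(r_0)+Z_k(r_0)\ge\varepsilon w_n$. We now use a counting argument known from products of rooted graphs \cite{CMA}.

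Suppose that $\mc P_i$ and $\mc Q_i$ are both proper subsets of $\mc V$. A root of the window $J=[r_i+\bar\tau,r_{i+1}]$ lies in one of them, say $\mc P_i$. Then there are $k\notin\mc P_i$ and $j\in\mc P_i$ with $\int_Ja_{kj}\ge\delta$. For $s\in J$ we have $y_j(s-\tau_{kj}(s))\ge Y_j(r_i)$. Hence $Y_k(r_{i+1})\ge\varepsilon\delta Y_j(r_i)$, and $k\in\mc P_{i+1}$. Thus $|\mc P_i|+|\mc Q_i|$, which starts from at least $N$, increases at each step as long as both sets are proper. Two proper subsets have at most $2N-2$ elements in total, so $\mc P_{N-1}=\mc V$ or $\mc Q_{N-1}=\mc V$.

In the first case $U_n-x_k\ge cw_n$ on $[s_n,t_n+H]$ for all $k$, and we add $\kappa w_n\chi_n$ to $\mu_n^+$. This leaves $U_n$ unchanged before $s_n$, and lowers it afterwards by at most $2\kappa w_n\le cw_n$. Therefore $x_k\le U_{n+1}$ up to time $t_n+H$. Lemmas \ref{le:orders} and \ref{le:pos} with $r=t_n+H$ extend this bound to all times. In the second case we add the term to $\mu_n^-$ and argue in the same way. This completes the induction.

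Finally, for $t\in[t_n,t_{n+1}]$,
\[
W_n(t)\le W_n(t_{n+1})=w_{n+1}+\kappa w_nI^\alpha\chi_n(t_{n+1})\le w_{n+1}+w_n .\qedhere
\]
\end{proof}

The network has now been reduced to the scalar recursion \eqref{W}.

\begin{theorem}\label{th:main}
Consider system \eqref{sys} with arbitrary orders $\alpha_k\in(0,1]$, and assume that the graph is uniformly connected. Then every solution satisfies
\[
d(t)\le C\,\Delta\,(1+t)^{-\alpha},\qquad t\ge0,
\]
where $C$ depends only on $N$, the orders, $\bar a$, $\bar\tau$, $\delta$ and $T$.
\end{theorem}
\begin{proof}
We use Lemma \ref{le:env} with $t_n=nH$. For $i<n$ we have $I^\alpha\chi_i(t_n)=b_{n-i}$, where
\[
b_j=\int_0^1\omega_\alpha\bigl((j-1)H+1+\bar\tau-s\bigr)\chi(s)\,ds\ \ge\ \tfrac12\omega_\alpha(jH),\qquad j\ge1 .
\]
This sequence is nonincreasing. Since $\omega_\alpha$ is log-convex, the Cauchy--Schwarz inequality gives $b_{j+1}^2\le b_jb_{j+2}$. Choose $\kappa=\min(\kappa_0,b_2/b_1^2)$ and set $b_0=1/\kappa$. Then $b_{j+1}/b_j$ is nondecreasing for $j\ge0$, and \eqref{W} reads
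\begin{equation}\label{renewal}
\sum_{i=0}^nb_{n-i}w_i=b_0\Delta .
\end{equation}
We show that $w_n$ is nonincreasing by Kaluza's argument \cite{Ka}. Let $v_i=w_{i-1}-w_i$. Subtracting two consecutive equations \eqref{renewal} gives $\sum_{i=1}^nb_{n-i}v_i=b_nw_0$. Hence $v_1\ge0$, and by induction
\[
b_0v_{n+1}=\sum_{i=1}^n\Bigl(\frac{b_{n+1}}{b_n}-\frac{b_{n+1-i}}{b_{n-i}}\Bigr)b_{n-i}v_i\ge0 .
\]
Returning to \eqref{renewal}, we obtain
\[
\Delta\ge w_n(1+\kappa nb_n)\ge w_n\bigl(1+\tfrac12\kappa\,\omega_\alpha(H)\,n^\alpha\bigr).
\]
The theorem follows because $d\le2w_n$ on $[nH,(n+1)H]$.
\end{proof}

\begin{remark}\label{rem:one}
If all orders equal $1$, then $b_j=1/2$ for $j\ge1$ and $w_n=\Delta(1-\kappa/2)^n$. Without delays $|\dot x_k|\le\bar a\,d$, so the states converge exponentially to a common constant. This is Moreau's theorem \cite{Mo04}.
\end{remark}

\begin{remark}
If one agent listens to nobody, its state is constant, and Theorem \ref{th:main} is a leader-following result. The theorem also covers nonlinear couplings $a_{kj}\psi_{kj}(x_j-x_k)$ with $\psi_{kj}(0)=0$ and $\psi_{kj}(z)/z$ between two positive constants. Along a given solution these ratios can be absorbed in the weights.
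\end{remark}

The rate cannot be improved, and the connectivity assumption is necessary for an estimate that is uniform in the starting time.

\begin{theorem}\label{th:sharp}
Consider system \eqref{sys} without delays.

(i) If $\alpha<1$ and two agents of order $\alpha$ have different initial states, then $\limsup_{t\to\infty}t^\alpha d(t)>0$, whatever the graph.

(ii) The graph is uniformly connected if and only if there is $T'>0$ such that, for every $t_0\ge0$, all solutions with the shifted weights $a_{kj}(t_0+\cdot)$ satisfy $d(T')\le d(0)/2$.
\end{theorem}
\begin{proof}
(i) Suppose that $d=o(t^{-\alpha})$. Since $I^\alpha\omega_{1-\alpha}=1$, we get $I^\alpha d\to0$. An agent of order $\alpha$ satisfies $|x_k-x_k(0)|\le\bar aI^\alpha d$. Both agents therefore tend to their initial states, which contradicts $d\to0$.

(ii) One implication follows from Theorem \ref{th:main}. For the other, suppose that the graph is not $\delta$-connected across $[t_0,t_0+T']$. A digraph without a root contains two disjoint nonempty sets $S_1,S_2$ that no edge leaves. Start the shifted system from $1$ on $S_1$ and $0$ elsewhere. By Lemma \ref{le:pos} the states stay in $[0,1]$.

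If the weights $a_{kj}$ with $k\in S_i$, $j\notin S_i$ are deleted, the solution equals $1$ on $S_1$ and $0$ on $S_2$ at all times. In the $k$th equation, the deleted terms are bounded by $\bar a$ and have absolute integral at most $N\delta$ over $[0,T']$. Their fractional integral is therefore at most $\bar a\,\omega_{1+\alpha_k}(N\delta/\bar a)$ in absolute value. By the contraction property stated after \eqref{sys}, the two solutions differ by less than $1/4$ on $[0,T']$ if $\delta$ is small enough, independently of $t_0$. Then $d(T')>1/2$, a contradiction.
\end{proof}

\section{Consensus of fractional-order systems on cut-balanced graphs}\label{sec:cut}
We now drop all uniformity and look for the exact condition for consensus. In this section the agents have a common order $\alpha\in(0,1)$ and there are no delays:
\begin{equation}\label{sys2}
D^\alpha x=-L(t)x .
\end{equation}

\begin{definition}
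Let $a\ge0$ be bounded and measurable, and let $J$ be a compact interval. A measurable function $\sigma$ is \emph{admissible} if it vanishes outside $J$, satisfies $0\le\sigma\le a$ on $J$, and
\[
\int\omega_\alpha(|u-s|)\,\sigma(s)\,ds\le1\qquad\text{for all }u\in\RR .
\]
The capacity $\capa(a,J)$ is the supremum of $\int\sigma$ over admissible $\sigma$. Let $J_1,\dots,J_m$ denote the division of $[t,2t]$ into $m$ equal intervals, and put
\[
\mc C_a(t)=t^{\alpha-1}\sup_{m\ge1}\ m\min_{1\le i\le m}\capa(a,J_i).
\]
\end{definition}

Two bounds follow directly from the definition:
\begin{equation}\label{capbounds}
\capa(a,J)\le1/\omega_\alpha(|J|),\qquad\mc C_a(t)\le t^{\alpha-1}\int_t^{2t}a .
\end{equation}

Our Lyapunov function is built from the geometrically weighted sums of sorted states of \cite{HT}. For $x\in\RR^N$ let $x_{(1)}\ge\dots\ge x_{(N)}$ be its ordered entries, and define
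\[
c_i=(3K)^{N-i},\qquad V(x)=\sum_ic_ix_{(i)},\qquad\Phi(x)=\tfrac12\bigl(V(x)+V(-x)\bigr).
\]
We have $V(x)=\max_pp^Tx$, where $p$ runs over the permutations of $(c_1,\dots,c_N)$. Hence $\Phi$ is convex. From $\Phi(x)=\frac12\sum_{i\le N/2}(c_i-c_{N+1-i})(x_{(i)}-x_{(N+1-i)})$ we get
\begin{equation}\label{equiv}
d(t)\le\Phi(x(t))\le Nc_1\,d(t).
\end{equation}
In this section $\lambda=(c_1+1)\bar a$, so that $P(t)=I-L(t)/\lambda$ is a stochastic matrix.

\begin{lemma}\label{le:lyap}
If the graph is cut-balanced, then for every $t$ and every $x\in\RR^N$
\[
\Phi(P(t)x)\le\Phi(x)-h/\lambda,\qquad h:=\sum_{k,j}a_{kj}(t)|x_k-x_j| .
\]
\end{lemma}
\begin{proof}
It is enough to prove the inequality for $V$. Fix a permutation $p$ and let $q^T=p^TP$. For a cut $R$ with $m$ elements, write $p(R)$ and $q(R)$ for the sums over $R$. Let $C_m=c_1+\dots+c_m$ and $\hat a_R=a_R+a_{R^c}\le\bar a$. Then
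\[
q(R)=p(R)-\frac1\lambda\sum_{k\in R,\,j\notin R}p_ka_{kj}+\frac1\lambda\sum_{k\notin R,\,j\in R}p_ka_{kj}.
\]
We claim that $q(R)\le C_m-\hat a_R/\lambda$. If $R$ carries the $m$ largest entries of $p$, then
\[
\lambda\bigl(C_m-q(R)\bigr)\ge c_ma_R-c_{m+1}a_{R^c}=c_{m+1}(3Ka_R-a_{R^c})\ge\hat a_R .
\]
Otherwise $p(R)\le C_m-2$, and $q(R)\le C_m-2+c_1\hat a_R/\lambda\le C_m-\hat a_R/\lambda$ by the choice of $\lambda$.

Let $R_m$ be the nested sets of indices of the $m$ largest entries of $x$. The entries of $q$ and of $p$ have the same sum, so summation by parts gives
\[
V(x)-q^Tx=\sum_{m<N}\bigl(C_m-q(R_m)\bigr)(x_{(m)}-x_{(m+1)})\ge\frac1\lambda\sum_{m<N}\hat a_{R_m}(x_{(m)}-x_{(m+1)})=\frac h\lambda .
\]
Maximizing $q^Tx=p^TPx$ over $p$ completes the proof.
\end{proof}

Convexity inequalities for the Caputo derivative are well known; see for instance \cite{VZ}. The following version requires no smoothness.

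\begin{lemma}\label{le:jensen}
Let $x$ solve \eqref{sys2} and let $\Psi:\RR^N\to\RR$ be convex. Assume that $\Psi(P(t)x(t))\le\Psi(x(t))+r(t)/\lambda$, with $r$ bounded and measurable. Then the function
\[
\bar\Psi=\Psi(x(0))\,e_\alpha+f_\alpha*\bigl(\Psi(x)+r/\lambda\bigr)
\]
satisfies $\Psi(x)\le\bar\Psi$ and $D^\alpha\bar\Psi\le r$.
\end{lemma}
\begin{proof}
Since $D^\alpha x=\lambda(Px-x)$, \eqref{voc} gives $x=e_\alpha x(0)+f_\alpha*(Px)$. This is an average with respect to a probability measure, and Jensen's inequality yields $\Psi(x)\le\bar\Psi$. By \eqref{voc} again, $D^\alpha\bar\Psi=\lambda(\Psi(x)-\bar\Psi)+r\le r$.
\end{proof}

\begin{theorem}\label{th:cut}
Consider system \eqref{sys2} on a cut-balanced graph. Then $d(t)\to0$ for every initial state if and only if
\[
\lim_{t\to\infty}\mc C_{a_S}(t)=\infty\qquad\text{for every cut }S .
\]
\end{theorem}
\begin{proof}
Solutions are bounded by Lemma \ref{le:pos}. Evaluate $h$ along a solution and apply Lemma \ref{le:jensen} to $\Phi$ with $r=-h$. With $\Phi_0=\Phi(x(0))$ and $\mu=-D^\alpha\bar\Phi$ we obtain
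\begin{equation}\label{diss}
\mu\ge h\ge0,\qquad I^\alpha\mu=\Phi_0-\bar\Phi,\qquad d\le\bar\Phi\le\Phi_0e_\alpha+f_\alpha*\Phi(x).
\end{equation}
In particular, \eqref{mass} gives
\begin{equation}\label{hmass}
\int_0^th\le\Gamma(\alpha)\Phi_0\,t^{1-\alpha}.
\end{equation}

\emph{Sufficiency.} For a cut $S$ let $\phi_S=(\min_{k\in S}x_k-\max_{j\notin S}x_j)^+$. Then $d\le\sum_S\phi_S$ and $a_S\phi_S\le h$. Since $|D^\alpha x_k|\le h$,
\begin{equation}\label{incr}
\phi_S(v)\le\phi_S(u)+2\int_0^\infty|\omega_\alpha(u-s)-\omega_\alpha(v-s)|\,h(s)\,ds .
\end{equation}
From this we derive a capacitary inequality of the type studied in \cite{Maz}. For large $t$, choose $m$ and admissible functions $\sigma_i$ for $a_S$ on the intervals $J_i=[u_i,u_{i+1}]$, all of the same mass $\zeta$, with
\[
m\zeta\ge\tfrac12t^{1-\alpha}\mc C_{a_S}(t)>0 .
\]
This is possible because an admissible function may be scaled down. Let $\ell=t/m$. By \eqref{capbounds}, $\omega_\alpha(\ell)\le1/\zeta$. Average \eqref{incr} over $u$ with density $\sigma_i/\zeta$ and over $v$ uniform in $J_i$. The result is
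\begin{equation}\label{avg}
\frac1\ell\int_{J_i}\phi_S\le\frac1\zeta\int_{J_i}h+2\int_0^{2t}G_i(s)h(s)\,ds,
\end{equation}
where $G_i(s)$ is the average of $|\omega_\alpha(u-s)-\omega_\alpha(v-s)|$.

Fix $s$. If $u_{i+1}\le s$, then $G_i(s)=0$. If $u_i\ge s+\ell$, then $G_i(s)\le\omega_\alpha(u_i-s)-\omega_\alpha(u_{i+1}-s)$, and these terms sum to at most $\omega_\alpha(\ell)\le1/\zeta$. At most two indices remain. For each of them admissibility gives
\[
G_i(s)\le\frac1\zeta+\frac1\ell\int_0^\ell\omega_\alpha=\frac1\zeta+\frac{\omega_\alpha(\ell)}\alpha\le\frac2{\alpha\zeta}.
\]
Hence $\sum_iG_i(s)\le5/(\alpha\zeta)$. Summing \eqref{avg} over $i$ and using \eqref{hmass},
\[
\frac1t\int_t^{2t}\phi_S\le\frac{11}{\alpha m\zeta}\int_0^{2t}h\le\frac{44\,\Gamma(\alpha)\Phi_0}{\alpha\,\mc C_{a_S}(t)}\to0 .
\]
Summing over cuts and over dyadic intervals, we get $t^{-1}\int_0^td\to0$. By \eqref{equiv} and \eqref{diss}, also $t^{-1}\int_0^t\bar\Phi\to0$. Lemma \ref{le:taub} then gives $I^\alpha\mu\to\Phi_0$. Thus $\bar\Phi\to0$ and $d\to0$.

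\emph{Necessity.} Assume consensus and fix a cut $S$. Start from $x_k=0$ on $S$ and $x_k=1$ on $S^c$. Let $h_S$ be the part of the sum $h$ that comes from pairs separated by $S$, in either direction. Then
\begin{equation}\label{hS}
h_S\le\mu,\qquad h_S\le(1+K)\,a_S\,d .
\end{equation}
We construct admissible functions from $h_S$. Fix $m$, let $\ell=t/m$, and let $t\to\infty$.

We first bound the mass of $h_S$ on $J_i=[u_i,u_{i+1}]$ from below. The convex function $\Psi(x)=\max_{k\in S}x_k-\min_{j\notin S}x_j$ satisfies $\Psi(Px)\le\Psi(x)+h_S/\lambda$, because the links inside $S$ or inside $S^c$ only produce convex combinations. Apply Lemma \ref{le:jensen} with $r=h_S$. We have $\bar\Psi(0)=-1$, and $\bar\Psi\to0$ since $d\to0$. Therefore
\[
\int_0^uD^\alpha\bar\Psi=I^{1-\alpha}(1+\bar\Psi)(u)=\omega_{2-\alpha}(u)+o(u^{1-\alpha}).
\]
As $h_S\ge D^\alpha\bar\Psi$, for large $t$ and all $i$ we get
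\begin{equation}\label{lowmass}
\int_{J_i}h_S\ge\tfrac12\,\ell\,\omega_{1-\alpha}(2t).
\end{equation}

Next we bound its potential from above. By \eqref{equiv} and \eqref{diss}, $I^\alpha\mu\to\Phi_0$, so \eqref{arcsine} holds with $p=\Phi_0$. For $u\in J_i$,
\[
\int_{u_i}^u\omega_\alpha(u-s)h_S(s)\,ds\le\Phi_0-\int_0^{u_i}\omega_\alpha(u_{i+1}-s)\mu(s)\,ds .
\]
The ratio $u_i/u_{i+1}$ does not depend on $t$ and is at least $m/(m+1)$. For large $t$ the right side is therefore at most
\[
\eta_m:=2\Phi_0\bigl(1-\mc B(\tfrac m{m+1})\bigr).
\]
Let $\sigma=h_S/\eta_m$ on $J_i$ and $\sigma=0$ elsewhere. Then $I^\alpha\sigma\le1$ on $J_i$, and hence everywhere. By \eqref{hS} and $d\to0$, we also have $\sigma\le a_S$ for large $t$.

It remains to control the backward potential $Q(s)=\int\omega_\alpha(u-s)\sigma(u)\,du$, which is continuous. By Fubini's theorem $\int\sigma Q=\int\sigma I^\alpha\sigma\le\int\sigma$. So the closed set $Z=J_i\cap\{Q\le2\}$ carries at least half of the mass of $\sigma$. The backward potential of $\sigma1_Z$ at any point $s$ is at most $Q(s')\le2$, where $s'$ is the first point of $Z\cap[s,\infty)$; it is zero if there is no such point. Thus $\sigma1_Z/3$ is admissible, and $\capa(a_S,J_i)\ge\frac16\int\sigma$. Together with \eqref{lowmass}, this yields
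\[
\liminf_{t\to\infty}\mc C_{a_S}(t)\ge\frac{\omega_{1-\alpha}(2)}{12\,\eta_m}.
\]
Since $\eta_m\to0$ as $m\to\infty$, the proof is complete.
\end{proof}

\begin{remark}
By \eqref{capbounds}, consensus requires the weight of every cut over $[t,2t]$ to grow faster than $t^{1-\alpha}$. This is far stronger than the classical condition $\int_0^\infty a_S=\infty$. Example 1 shows that it is still not sufficient: the distribution of the weight in time matters.
\end{remark}

\section{Extensions and Generalizations}\label{sec:ext}
\subsection{Long interruptions}
On directed graphs with mixed orders and delays, the periods of connectivity may become increasingly rare.

\begin{theorem}\label{th:gaps}
Consider system \eqref{sys} with $\alpha<1$. Assume the connectivity hypothesis of Lemma \ref{le:env}, with $t_{n+1}-t_n=o(t_n^\alpha)$. Then $d(t)\to0$.
\end{theorem}
\begin{proof}
Take $\kappa=\kappa_0$, $\mu=\kappa\sum_nw_n\chi_n$ and $W=\Delta-I^\alpha\mu$. We have $W\le W_n$, with equality on $[0,t_n]$. Hence $0\le d\le W$. By \eqref{mass}, $\sum_{i\le n}w_i=O(t_n^{1-\alpha})$. Lemma \ref{le:env} then gives
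\[
\int_{t_0}^{t_n}W\le2\max_{i<n}(t_{i+1}-t_i)\sum_{i\le n}w_i=o(t_n).
\]
Since $t_{n+1}/t_n\to1$, we have $t^{-1}\int_0^tW\to0$. Lemma \ref{le:taub} with $p=\Delta$ gives $W\to0$.
\end{proof}

\subsection{The consensus value}
Agreement does not imply convergence, as Example 2 shows. On balanced graphs the states do converge, and only the agents of lowest order determine the limit.

\begin{theorem}\label{th:value}
Consider system \eqref{sys} without delays on a balanced, uniformly connected graph. Let $S=\{k:\alpha_k=\alpha\}$. Then every state converges to $|S|^{-1}\sum_{k\in S}x_k(0)$.
\end{theorem}
\begin{proof}
Let $g_k=D^{\alpha_k}x_k$. These functions sum to zero. They are bounded and tend to zero by Theorem \ref{th:main}. Since
\[
\sum_{k\in S}\bigl(x_k-x_k(0)\bigr)=-\sum_{k\notin S}I^\alpha g_k
\]
and $d\to0$, it suffices to show that $I^\alpha g_k\to0$ for $k\notin S$. Put $\beta=\alpha_k-\alpha\in(0,\alpha_k)$ and extend $x_k$ by $x_k(0)$ to negative times. For $s>0$, the increment $x_k(t)-x_k(t-s)$ is the convolution of $g_k$ with $\omega_{\alpha_k}-\omega_{\alpha_k}(\cdot-s)$, whose $L^1$ norm is at most $2\omega_{1+\alpha_k}(s)$. The increment therefore tends to zero as $t\to\infty$. As $x_k$ is bounded, it is also $O(\min(s^{\alpha_k},1))$, uniformly in $t$. Marchaud's formula \cite[\S13]{SKM} and dominated convergence give
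\[
I^\alpha g_k(t)=D^\beta x_k(t)=\frac\beta{\Gamma(1-\beta)}\int_0^\infty\frac{x_k(t)-x_k(t-s)}{s^{1+\beta}}\,ds\to0 .\qedhere
\]
\end{proof}

\subsection{General linear agents}
Consider identical agents of order $\alpha\in(0,1)$,
\begin{equation}\label{lin}
D^\alpha x_k=Ax_k+Bu_k,\qquad x_k\in\RR^n .
\end{equation}
For order one, Scardovi and Sepulchre \cite{SS} synchronize such agents with a compensator that contains a copy of the plant, and reduce the analysis to consensus by factoring out the free motion. Their technique carries over if the compensator may be time-varying.

Assume that $A$ has no nonzero eigenvalue in the sector $|\arg z|<\alpha\pi/2$. The free motions are $X(t)x(0)$, where $X(t)=E_\alpha(At^\alpha)$. For any $\vartheta\in(\alpha\pi/2,\alpha\pi)$, as $|z|\to\infty$ \cite[Theorems 1.3 and 1.4]{Pod},
\[
E_\alpha(z)=\begin{cases}\alpha^{-1}\exp(z^{1/\alpha})+O(|z|^{-1}),&|\arg z|\le\vartheta,\\[2pt]-\bigl(\Gamma(1-\alpha)z\bigr)^{-1}+O(|z|^{-2}),&\vartheta\le|\arg z|\le\pi .\end{cases}
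\]
Applied to the eigenvalues of $At^\alpha$, these expansions show that $X(t)$ is invertible for all $t$ beyond some $t_*$. Combined with Cauchy's formula on small circles around the eigenvalues of $A$, they give $\|X(t)\|=O(e^{\nu t})$ for every $\nu>0$.

Let $s_k=x_k-\hat x_k+X\xi_k$ and consider the controller
\begin{equation}\label{ctrl}
D^\alpha\hat x_k=A\hat x_k+Bu_k,\qquad\dot\xi_k=X^{-1}\sum_ja_{kj}(s_j-s_k),\qquad u_k=F(\hat x_k-X\xi_k),
\end{equation}
with $\xi_k$ held constant before $t_*$. It uses the plant states only through the differences $x_j-x_k$.

\begin{theorem}
Let $A$ be as above, and let $F$ be such that all eigenvalues of $A+BF$ are nonzero and satisfy $|\arg z|>\alpha\pi/2$. If the graph is uniformly connected, then for every solution of \eqref{lin}, \eqref{ctrl} there is $z_\infty\in\RR^n$ such that $x_k(t)-X(t)z_\infty\to0$ and $u_k(t)\to0$ for all $k$.
\end{theorem}
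\begin{proof}
The difference $x_k-\hat x_k$ is a free motion. Hence $s_k=Xz_k$ with $z_k=x_k(0)-\hat x_k(0)+\xi_k$, and $\dot z_k=\sum_ja_{kj}(z_j-z_k)$ after $t_*$. By Remark \ref{rem:one}, the $z_k$ converge exponentially to a common $z_\infty$. Therefore $X(z_k-z_\infty)\to0$. The error $y_k=x_k-Xz_\infty$ satisfies
\[
D^\alpha y_k=(A+BF)y_k-BFX(z_k-z_\infty).
\]
Under the assumption on $A+BF$, the free response of this system tends to zero and its impulse response is integrable \cite{Mat}. Hence $y_k\to0$, and $u_k=F(y_k-X(z_k-z_\infty))\to0$.
\end{proof}

\section{Examples}\label{sec:ex}
The three examples below mark the limits of the preceding results.

\medskip\noindent
\emph{Example 1: Intermittent communication}\\
Let all orders equal $\alpha<1$. Let a fixed connected undirected graph be switched on during a set of times $\mc T$, and off otherwise. For order one, consensus holds whenever $\mc T$ has infinite measure.

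First let $\mc T=\bigcup_n[n^p,n^p+H]$ with $p>1$ and $H>0$. By \eqref{capbounds}, $\mc C_{a_S}(t)=O(t^{\alpha-1+1/p})$. Conversely, for large $t$ one can take $m$ of order $t^{1/p}$ such that each $J_i$ contains a whole active interval, whose capacity is a positive constant. So $\mc C_{a_S}(t)$ has exact order $t^{\alpha-1+1/p}$. By Theorem \ref{th:cut}, consensus holds if and only if
\[
p<\frac1{1-\alpha}.
\]
At the critical value the gaps are asymptotic to $p\,t^\alpha$. Hence $o(t_n^\alpha)$ cannot be replaced by $O(t_n^\alpha)$ in Theorem \ref{th:gaps}.

Next let $\mc T=\bigcup_n[2^n,\frac32 2^n]$, so that the network is connected during half of every dyadic interval. For $t=2^n$ and $m\ge2$, the last interval $J_m$ has zero capacity. For $m=1$ we use \eqref{capbounds}, and obtain $\mc C_{a_S}(2^n)\le\Gamma(\alpha)$. Consensus fails.

\medskip\noindent
\emph{Example 2: Agreement without convergence}\\
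Take two agents of order $\alpha<1$, with $x_1(0)=1$ and $x_2(0)=0$. Alternate between the graphs $(a_{12},a_{21})=(0,1)$ and $(1,0)$. Any such schedule is uniformly connected with $T=1$ and $\delta=1/2$, so $d\to0$. If the first graph is kept forever after a time $r$, then
\[
x_1(t)=1+\int_0^r\omega_\alpha(t-s)D^\alpha x_1(s)\,ds\to1,
\]
and both states eventually exceed $3/4$. In the same way, keeping the second graph eventually brings both below $1/4$. Switch each time the current target has been reached, after waiting at least one time unit. The agents then agree at the rate $t^{-\alpha}$, but neither state has a limit.

\medskip\noindent
\emph{Example 3: Orders greater than one}\\
Take two agents of order $\alpha\in(1,2]$ with zero initial velocities and $x_1(0)-x_2(0)=1$. Choose $T$ with $\Omega:=\omega_\alpha(T)\ge1000$, which implies $T\ge5$. Let $a_{12}=a_{21}=1/2$ on the pulses $\Pi_n=[nT,nT+\frac14]$, and zero otherwise. This graph is symmetric, periodic and uniformly connected. On $\Pi_n$ the difference $y=x_1-x_2$ satisfies
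\[
y(t)=p_n(t)-\int_{nT}^t\omega_\alpha(t-s)y(s)\,ds,\qquad p_n(t)=1-\sum_{j<n}\int_{\Pi_j}\omega_\alpha(t-s)y(s)\,ds .
\]
Since $\omega_{1+\alpha}(\frac14)\le\frac14$, we have $\sup_{\Pi_n}|y-p_n|\le\frac13\sup_{\Pi_n}|p_n|$. Put $m_n=\int_{\Pi_n}|y|$. Then $y>0$ on $\Pi_0$ and $m_0\ge1/6$.

We show by induction that $y$ has constant sign on $\Pi_n$ and that $m_n\ge100\,m_{n-1}$. Measure the terms of $p_n$ in units of $\Omega m_{n-1}$. The term $j=n-1$ has constant sign and size between $0.95$ and $1.05$. The earlier terms total at most $\sum_{i\ge1}(i+2)100^{-i}<0.05$, and the constant $1$ has size less than $0.05$. Hence $p_n$ has constant sign and size between $0.85$ and $1.15$. It follows that $y$ has constant sign on $\Pi_n$, with $|y|\ge0.4\,\Omega m_{n-1}$. Thus $m_n\ge100\,m_{n-1}$, and the disagreement is unbounded.

\section{Conclusion and future work}
For Caputo agents with any orders in $(0,1]$, uniform connectivity guarantees consensus, and the smallest order sets the worst-case rate. Without uniformity the fractional and classical theories differ. Interruptions of length comparable to $t^\alpha$ can already prevent consensus, and on cut-balanced graphs the exact condition is capacitary. That condition has been proved here for a common order and without delays. Its form for mixed orders remains open, as does a characterization of the unbalanced graphs on which the agreed value converges.

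\end{document}
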